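# Green function rigidity of the round sphere without the positive mass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Shi showed that the Green functions of the GJMS operators on the round sphere are powers or logarithms of the chordal distance, and that this property characterizes the sphere among closed hypersurfaces. Their strong rigidity theorem assumes the formula at a single pole. Its proof, and its later extension to all dimensions $n\ge3$, use the positive mass theorem. We prove it for all $n\geq 3$, under a weaker hypothesis, by the second derivative test. We also give short proofs of their formulas on the sphere and of their rigidity theorem with all poles, which we extend to GJMS operators of every order.

## 1. Results and previous work

Throughout, $M^n\subset\mathbb R^{n+1}$, $n\ge2$, is a smooth, closed, connected, embedded hypersurface. It has induced metric $g$, Laplacian $\Delta$ and scalar curvature $R$. The GJMS operator $P_{2k}=(-\Delta)^k+\cdots$ is defined for integers $k\ge1$ if $n$ is odd or $2k\le n$ [GJMS]. In particular,
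$$P_2=-\Delta+\frac{n-2}{4(n-1)}R,$$
and $P_4$ is the Paneitz operator. On the unit sphere $\mathbb S^n$, the operator $P_{2\sigma}$ is defined for every $\sigma>0$. It multiplies spherical harmonics of degree $l$ by
$$\lambda_l(\sigma)=\frac{\Gamma(l+\frac n2+\sigma)}{\Gamma(l+\frac n2-\sigma)};$$
see [Br]. A Green function with pole $Q$ is a solution of $P_{2\sigma}G=\delta_Q$. In the critical case $2\sigma=n$ we have $P_n1=0$, and the equation is $P_nG=\delta_Q-1/\mathrm{Vol}$.

We prove the three results announced in the abstract of Chen and Shi [CS]. Theorems A, B and C contain their Theorems 1, 4 and 3, respectively.

**Theorem A (the sphere).** *For $\sigma>0$ with $\sigma-\frac n2\notin\{0,1,2,\dots\}$, the Green function of $P_{2\sigma}$ on $\mathbb S^n$ is*
$$G(X,Q)=c_{n,\sigma}|X-Q|^{2\sigma-n},\qquad c_{n,\sigma}=\frac{\Gamma(\frac n2-\sigma)}{4^\sigma\pi^{n/2}\Gamma(\sigma)}.$$
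*The Green function of $P_n$ is*
$$G(X,Q)=-c_n\log|X-Q|+\mathrm{const},\qquad c_n=\frac1{2^{n-1}\pi^{n/2}\Gamma(\frac n2)}.$$

**Theorem B (one pole).** *Let $n\ge3$. Suppose that for some $Q\in M$,*
$$P_2\,|X-Q|^{2-n}\le0\quad\text{on }M\setminus\{Q\}.$$
*Then $M$ is a round sphere. In particular, this holds if the Green function of $P_2$ with pole $Q$ is $c_{n,1}|X-Q|^{2-n}$.*

**Theorem C (all poles).** *Let $k\geq1$, with $n$ odd or $2k\le n$. If the Green function of $P_{2k}$ on $M$ with pole $Q$ is given by the formula of Theorem A, then $Q$ is umbilic. If this holds for every $Q$, then $M$ is a round sphere.*

### What was known and what is new

**Theorem B** is the principal simplification. Chen and Shi proved the Green function case for $n=3,4,5$. After showing that $Q$ is umbilic, they take four further steps:

1. They show that the inversion of $M$ about $Q$ is asymptotically flat.
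2. They compute that its ADM mass is zero.
3. They apply the rigidity case of the positive mass theorem.
4. They apply the Hartman–Nirenberg cylinder theorem and exclude the nonplanar cylinders.

Chen, Gan and Shi [CGS] carried this scheme out for all $n\ge3$, using higher-order expansions, adapted asymptotic coordinates and a new mass formula. Theirs is the best previous result I know for $n\ge3$.

Here all four steps are replaced by the second derivative test at one point. The proof is the same in every dimension. It needs only an inequality, and it does not assume that a Green function exists. The idea is Osserman's convex hull argument [O], transported by inversion. For other uses of maximum principles on asymptotically flat hypersurfaces, see Huang and Wu [HW].

**Theorem A** has two standard proofs. One transfers the Euclidean Riesz kernels by conformal covariance, as in [QR] for $\sigma<n/2$. The other uses the Funk–Hecke theorem and Gegenbauer polynomials [Be, CS].

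Our proof uses Poisson's formula for the ball and one substitution, and a single identity gives every case. The link between spherical Riesz potentials and Poisson integrals is not new; I recall it from Rubin's work [Ru]. The point here is that it can be verified directly and then yields the whole theorem.

**Theorem C** was proved in [CS] for $k=1,2$, by four separate computations. We give one argument, which needs none of the lower-order coefficients of the operator. I have not found the case $k\ge3$ in the literature. The last step uses divisibility by $|x|^2$, a device also used in [CGS].

We do not treat the one-pole problem for $n=2$, solved by Lai and Zhang [LZ], or for $k\ge2$, where [CGS] has partial results. Nor do we treat the supplementary results of [CS] that assume axial symmetry. No result of [CS], [CGS] or [LZ] is used below.

## 2. Proof of Theorem A

Fix $Q\in\mathbb S^n$ and put $\rho=|X-Q|^2$. Let $Y$ be a spherical harmonic of degree $l$. Poisson's formula for the unit ball says that, for $0<r<1$,
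$$\int_{\mathbb S^n}\Pi_r\,Y=|\mathbb S^n|\,r^l\,Y(Q),\qquad \Pi_r(X)=\frac{1-r^2}{|X-rQ|^{n+1}}.$$
Substitute $\tau=(1-r)^2/r$. Then
$$|X-rQ|^2=r(\tau+\rho),\qquad d\tau=-(1-r^2)r^{-2}\,dr.$$
For $0<\sigma<\frac n2$ and $X\ne Q$, all powers of $r$ cancel, and we get
$$\int_0^1 r^{\frac n2-\sigma-1}(1-r)^{2\sigma-1}\,\Pi_r\,dr
=\int_0^\infty\frac{\tau^{\sigma-\frac12}\,d\tau}{(\tau+\rho)^{\frac{n+1}2}}
=B\big(\sigma+\tfrac12,\tfrac n2-\sigma\big)\,\rho^{\sigma-\frac n2},$$
where $B$ is Euler's Beta function.

Multiply by $Y$ and integrate over $\mathbb S^n$. Fubini's theorem applies because $\Pi_r$ is positive and its integral is independent of $r$. The left side becomes $|\mathbb S^n|\,B(l+\frac n2-\sigma,2\sigma)\,Y(Q)$. Using
$$|\mathbb S^n|\,\Gamma(\tfrac{n+1}2)=2\pi^{\frac{n+1}2},\qquad \sqrt\pi\,\Gamma(2\sigma)=2^{2\sigma-1}\Gamma(\sigma)\Gamma(\sigma+\tfrac12),$$
we obtain
$$\int_{\mathbb S^n}\rho^{\sigma-\frac n2}\,Y=4^\sigma\pi^{n/2}\,\Gamma(\sigma)\,\frac{\prod_{j=0}^{l-1}(\frac n2-\sigma+j)}{\Gamma(l+\frac n2+\sigma)}\;Y(Q).\tag{1}$$
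Both sides are holomorphic in $\operatorname{Re}\sigma>0$, the left side by dominated convergence. So (1) holds for all $\sigma>0$.

If $\sigma-\frac n2\notin\{0,1,2,\dots\}$, then (1) says that
$$\int_{\mathbb S^n} c_{n,\sigma}\,\rho^{\sigma-\frac n2}\,P_{2\sigma}Y=Y(Q).$$
For the critical case, let $l\ge1$ and differentiate (1) at $\sigma=\frac n2$, where the factor $j=0$ vanishes. This gives
$$\int_{\mathbb S^n} Y\log\rho=-2^n\pi^{n/2}\,\Gamma(\tfrac n2)\,\frac{\Gamma(l)}{\Gamma(l+n)}\,Y(Q).$$
Hence
$$\int_{\mathbb S^n}\big(-c_n\log|X-Q|\big)\,P_nY=Y(Q)-\frac1{|\mathbb S^n|}\int_{\mathbb S^n} Y.$$
This also holds for $l=0$, when both sides vanish.

Thus the stated kernels, which are integrable, satisfy the Green equation when tested against any spherical harmonic. A distribution on $\mathbb S^n$ is determined by these tests, so the equation holds. Uniqueness, up to a constant in the critical case, follows because the only vanishing eigenvalue in these cases is $\lambda_0(\frac n2)$. ∎

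## 3. The chordal distance on a hypersurface

Put $Q=0$. Let $X$ be the position vector of $M$ and $\nu$ a local unit normal. Let $h$ be the second fundamental form, with the sign convention
$$\nabla^2(X\cdot a)=(\nu\cdot a)\,h\qquad(a\in\mathbb R^{n+1}).$$
Its eigenvalues are the principal curvatures $\kappa_i$. We write $H=\sum\kappa_i$. The Gauss equation gives $R=\sum_{i\ne j}\kappa_i\kappa_j$.

Set $\rho=|X|^2$ and $\eta=X\cdot\nu$. Then $\nabla\rho=2(X-\eta\nu)$, and
$$|\nabla\rho|^2=4(\rho-\eta^2),\qquad \nabla^2\rho=2g+2\eta h.$$
By the chain rule, for any smooth function $F$ on $(0,\infty)$,
$$\Delta F(\rho)=2nF'+4\rho F''+2H\eta F'-4\eta^2F''.\tag{2}$$

Rotate so that $\nu(0)=e:=e_{n+1}$ and $e_1,\dots,e_n$ are principal directions at $0$. Near $0$, the hypersurface is a graph $X=(x,f(x))$, where
$$f=\tfrac12q+O(r^3),\qquad q(x)=\sum\kappa_i(0)\,x_i^2,\qquad r=|x|.$$
Consequently
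$$\rho=r^2+O(r^4),\qquad \eta=\frac{f-x\cdot Df}{\sqrt{1+|Df|^2}}=-\tfrac12q+O(r^3).\tag{3}$$

## 4. Proof of Theorem B

On $M\setminus\{0\}$ put
$$t=-\frac{2\eta}{\rho},\qquad w=\frac{2X\cdot e}{\rho}.$$
By (3), both equal $q/r^2+O(r)$ near $0$. Formula (2) gives
$$P_2\,\rho^{1-\frac n2}=\frac{n-2}{4(n-1)}\,\rho^{1-\frac n2}\,\Big(R-2(n-1)Ht+n(n-1)t^2\Big).$$
The hypothesis therefore reads
$$\sum_{i\ne j}(\kappa_i-t)(\kappa_j-t)\le0\quad\text{on }M\setminus\{0\}.\tag{4}$$
This condition does not depend on the sign of $\nu$.

**Step 1: $w$ extends continuously to $M$.** As in [CS], we approach the pole along principal directions. In this step $\kappa_1\le\dots\le\kappa_n$ denote the principal curvatures at $0$.

Along the first direction $t\to\kappa_1$. In the limit every term of (4) is nonnegative, so every term vanishes. The same is true along the last direction, where $t\to\kappa_n$. Since the indices $1,2,n$ are distinct, we get
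$$(\kappa_2-\kappa_1)(\kappa_n-\kappa_1)=0,\qquad(\kappa_n-\kappa_2)(\kappa_n-\kappa_1)=0.$$
Adding gives $(\kappa_n-\kappa_1)^2=0$. So $q=\kappa r^2$ for a constant $\kappa$, and $w$ extends continuously with $w(0)=\kappa$.

**Step 2: $w$ is constant.** Suppose not. Replacing $e$ by $-e$ if necessary, we may choose $b$ with $w(0)<b<\max w$. The set $K=\{w\ge b\}$ is compact and does not contain $0$, so $1/\rho$ is bounded on $K$. For small $\varepsilon>0$, the function $w+\varepsilon/\rho$ therefore attains its maximum $m$ over $K$ at a point where $w>b$. This point is interior to $K$, and there the function
$$\varphi=\rho\,\Big(m-w-\frac\varepsilon\rho\Big)=m\rho-2X\cdot e-\varepsilon$$
has a local minimum equal to $0$. We compute at this point.

Since $\nabla\varphi=0$, we have $mX-e=\mu\nu$ for some $\mu\in\mathbb R$. Take the inner product with $2X/\rho$ and use $\varphi=0$:
$$-\mu t=2m-w=m+\frac\varepsilon\rho.$$
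The second derivative test gives
$$0\le\tfrac12\nabla^2\varphi=mg+(m\eta-e\cdot\nu)\,h=mg+\mu h.$$
Hence, for every $i$,
$$\mu(\kappa_i-t)=(\mu\kappa_i+m)+\frac\varepsilon\rho>0.$$
So the numbers $\kappa_i-t$ are all nonzero and have the same sign. This contradicts (4).

**Conclusion.** We have shown that $\kappa|X|^2=2X\cdot e$ on $M$. This equation defines a round sphere or a hyperplane, and $M$ is an open and compact subset of it. So it is a sphere, and $M$ is all of it. ∎

*Remark.* The computation has a simple geometric meaning. The inversion $X\mapsto X/\rho$ maps $M\setminus\{0\}$ to a hypersurface with principal curvatures $\pm\rho(\kappa_i-t)$ and height function $w/2$. By (4), its scalar curvature is nonpositive. By Step 1, it is asymptotic to a hyperplane. If it left that hyperplane, a large sphere would touch the protruding part from outside, and the scalar curvature would be positive at the point of contact.

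## 5. Proof of Theorem C

We keep the notation of Section 3. Put $s=k-\frac n2$. Let $\psi(\rho)=\rho^s/s$ if $s\ne0$, and $\psi(\rho)=\log\rho$ if $s=0$. In both cases $\psi'=\rho^{s-1}$. The hypothesis implies that $P_{2k}\psi(\rho)$ is constant on $M\setminus\{0\}$. We will show that this forces $r^2$ to divide $q^2$.

Besides $P_n1=0$, we need only the following fact about the operator. For $k\ge2$ there is a smooth tensor $T$ such that
$$P_{2k}=(-\Delta)^k+T^{ab}\nabla_a\nabla_b\,\Delta^{k-2}+(\text{terms of order}\le2k-3).\tag{5}$$
For $k=2$, which is all that Theorem 3 of [CS] requires, this just says that the Paneitz operator is $\Delta^2$ plus a second-order operator.

For general $k$, (5) follows from Juhl's formula [J, FG]. That formula writes $P_{2k}$ as $P_2^k$ plus a linear combination of products $\mathcal M_{2i_1}\cdots\mathcal M_{2i_m}$, with positive indices satisfying $i_1+\dots+i_m=k$ and $m<k$. Each $\mathcal M_{2i}$ is a differential operator of order at most two, and $\mathcal M_2=\pm P_2$. Products with $m=k-1$ contain $k-2$ factors $\mathcal M_2$. The remaining products have order at most $2k-4$.

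**Negligible terms.** Write $O_d$ for a function, smooth in a punctured neighbourhood of $x=0$, whose derivatives of each order $i\geq0$ are $O(r^{d-i})$. The errors in (3) are $O_4$ and $O_3$. Thus
$$\psi^{(j)}(\rho)=\psi^{(j)}(r^2)+O_{2s-2j+2}\qquad(j\ge0).$$
Define the vector space
$$N_d=\{\,r^{d-2}p(x)+O_{d+1}\ :\ p\text{ a quadratic form}\,\}.$$
Since $g_{ab}=\delta_{ab}+f_af_b$, we have $\Delta=\Delta_0+O_2\,\partial^2+O_1\,\partial$, where $\Delta_0$ is the Euclidean Laplacian in $x$. Also $\Delta_0(r^{d-2}p)=r^{d-4}(cp+r^2\Delta_0p)$ for a constant $c$. Hence $\Delta N_d\subset N_{d-2}$.

**The lower-order terms are negligible.** Put $L=P_{2k}-(-\Delta)^k$. We claim that $L\psi(\rho)\in N_{2-n}$.

For $k=1$, this function is zero if $n=2$, and is a smooth multiple of $\rho^{1-n/2}$ otherwise. For $k\ge2$, (5) gives
$$L\psi(\rho)=T^{ab}(0)\,\partial_a\partial_b\,\Delta_0^{k-2}\psi(r^2)+O_{3-n}.$$
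No undifferentiated logarithm occurs when $s=0$, because then $L1=0$. The gradient of $\Delta_0^{k-2}\psi(r^2)$ is a constant multiple of $r^{2-n}x$. So its second derivatives are $r^{-n}$ times quadratic forms, which proves the claim.

Constants also lie in $N_{2-n}$, since $n\ge2$. The hypothesis therefore gives
$$\Delta^k\psi(\rho)\in N_{2-n}.\tag{6}$$

**The leading term.** For $j\ge0$, the following congruences hold modulo $N_{2s-2j}$:
$$\Delta\,\psi^{(j)}(\rho)\equiv4(k-j-1)\,\psi^{(j+1)}(\rho)-q^2\psi^{(j+2)}(r^2),$$
$$\Delta\big(q^2\psi^{(j+1)}(r^2)\big)\equiv4(k-j+2)\,q^2\psi^{(j+2)}(r^2).$$
The first follows from (2), (3) and $\rho\psi^{(j+2)}=(s-j-1)\psi^{(j+1)}$; the term $2H\eta\,\psi^{(j+1)}(\rho)$ lies in $N_{2s-2j}$. The second follows by taking $F=\psi^{(j+1)}$ in
$$\Delta_0\big(q^2F(r^2)\big)=q^2\big((2n+16)F'+4r^2F''\big)+F\,\Delta_0(q^2),$$
because $\Delta_0(q^2)$ is a quadratic form.

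By induction on $j$,
$$\Delta^j\psi(\rho)\equiv\alpha_j\,\psi^{(j)}(\rho)-\beta_j\,q^2\psi^{(j+1)}(r^2)\pmod{N_{2s-2j+2}},$$
where $\alpha_0=1$, $\beta_0=0$ and
$$\alpha_{j+1}=4(k-j-1)\,\alpha_j,\qquad\beta_{j+1}=\alpha_j+4(k-j+2)\,\beta_j.$$
These recursions give $\alpha_k=0$ and $\beta_k>0$. Moreover,
$$\psi^{(k+1)}(r^2)=(s-1)(s-2)\cdots(s-k)\,r^{-n-2}.$$
The product is nonzero, because either $s\le0$ or $s$ is not an integer. So (6) gives $q^2r^{-n-2}\in N_{2-n}$. That is, $q^2=r^2p+O(r^5)$ for some quadratic form $p$. By homogeneity,
$$q^2=(x_1^2+\dots+x_n^2)\,p$$
as polynomials. Evaluating at $x=e_a+\sqrt{-1}\,e_b$, with $a\ne b$, gives $(\kappa_a(0)-\kappa_b(0))^2=0$. Thus $Q$ is umbilic.

If this holds for every $Q$, then $M$ is totally umbilic. A connected totally umbilic hypersurface of dimension at least two lies in a hyperplane or a round sphere. Since $M$ is closed, it is a round sphere. ∎
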